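\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\filcenter\scshape\large}{\thesection.\;}{0em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.\;}{0em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\title{Sharp Uniqueness Classes for Weak Solutions of the Normalised Ricci Flow in Two Dimensions}
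\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity a weak solution $g=\e^{2v}\bar g$ of the normalised Ricci flow on a closed surface needs in order to be unique. Uniqueness holds in the class $v\in L^\gamma_tH^s_x$ if and only if $\gamma\ge1$ and $s\ge1$. No time derivative is required, and the initial datum may be any nonatomic probability measure. Below this threshold any two smooth conformal metrics of unit volume can be joined by a weak solution in arbitrarily short time, for instance by one with $v\in C^\infty_tH^s_x$ for all $s<1$. We also find the sharp thresholds in the scale $L^\infty_tW^{s,r}_x$ and in Lebesgue spaces.
\end{abstract}

\section{Introduction}
We study weak solutions $g(t)=\e^{2v(t)}\bar g$ of the normalised Ricci flow on a closed, connected surface $(M,\bar g)$. For smooth data the flow has a unique, global, smooth solution, by the work of Hamilton \cite{Ham88} and Chow \cite{Cho91}. Struwe \cite{Str02} extended this to data of class $H^2$. Borer \cite{Bor16} proved that Struwe's solution is the only weak solution with $v\in L^\infty_tH^1_x$ and $\e^v\partial_tv\in L^2_tL^2_x$. She contrasted this with reverse bubbling for the harmonic map heat flow, and asked whether her result extends to data of class $H^1$.

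Flows that are smooth for positive times are by now completely understood. By results of Guedj and Zeriahi \cite{GZ17}, Di Nezza and Lu \cite{DL17}, Topping and Yin \cite{TY24a,TY24b}, and Peachey and Topping \cite{PT23}, they correspond bijectively to nonatomic initial measures. The results on flows that are not assumed to be smooth need further hypotheses. For example, the pluripotential solutions of Guedj, Lu and Zeriahi \cite{GLZ20} have potentials that are locally Lipschitz in time, and the local regularity theory of DiBenedetto, Gianazza and Liao \cite{DGL12} requires additional integrability of the conformal factor and of its logarithm. The equation itself makes sense as soon as $v$ and $\e^{2v}$ are locally integrable. Since it is a scalar diffusion equation with a monotone nonlinearity, one might hope for uniqueness without any further assumption.

We show that unconditional uniqueness is false, and we locate the threshold exactly. A weak solution with $v\in L^1_tH^1_x$ is smooth and is determined by its initial measure. In particular, Borer's question has a positive answer. If either of the two indices in $L^1_tH^1_x$ is lowered, then from every nonatomic initial measure a weak solution can reach any prescribed smooth metric of the same volume and conformal class at any prescribed time. So the round sphere and the flat torus can start to move spontaneously. This differs from the non-uniqueness found in \cite{Top12,TY24a}, where the flows are smooth for $t>0$ and the ambiguity lies in the way the initial data are attained. Our solutions coincide with the classical one on an initial time interval.

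We first recall the classical theory and derive an a-priori estimate. Then we define weak solutions and state the results. The uniqueness proof combines this estimate with the $H^{-1}$ and $L^1$ contraction arguments that are standard in nonlinear diffusion (compare Brezis and Crandall \cite{BC79}). The main part of the paper is the proof of non-uniqueness, which is by convex integration. The use of subsolutions follows De Lellis and Sz\'ekelyhidi \cite{DS09}. Perturbations concentrated in space were used for other equations by Buckmaster and Vicol \cite{BV19} and by Modena and Sz\'ekelyhidi \cite{MS18}, and perturbations concentrated in time by Cheskidov and Luo \cite{CL22}. The formulation as a gluing theorem is modelled on \cite{BCV22}. In Lebesgue spaces we use staircase laminates, which go back to Faraco \cite{Far03} and which Colombo and Tione \cite{CT22} applied to very weak solutions of the $p$-Laplace equation.

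\section{Classical Solutions with Rough Initial Data}\label{CS}
Let $(M,\bar g)$ be a smooth, closed, connected surface of volume one and constant Gauss curvature $\bar K$, and put $\kappa:=2\bar K$. All derivatives, distances, balls and integrals refer to $\bar g$, and we usually omit $d\mu_{\bar g}$. If $\int_Mf=0$, then $\Delta^{-1}f$ denotes the solution of $\Delta\phi=f$ with mean zero, and $\|f\|_{-1}:=\|\nabla\Delta^{-1}f\|_{L^2}$. We have $\|f\|_{-1}\le C_p\|f\|_{L^p}$ for every $p>1$.

For metrics $g(t)=\e^{2u(t)}\bar g$ of volume one the normalised Ricci flow $\partial_tg=(2\bar K-2K_g)g$ takes the form
\begin{equation}\label{RF}
\partial_t\e^{2u}=2\Delta u+\kappa(\e^{2u}-1).
\end{equation}
By a \emph{classical solution} on a time interval we mean a smooth solution of \eqref{RF} with $\int_M\e^{2u(t)}=1$. Every smooth initial value of volume one has a classical solution on $[0,\infty)$, see \cite{Ham88,Cho91}. We need two extensions of this fact.

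\begin{theorem}[Struwe, \cite{Str02}]\label{Struwe}
Let $u_0\in H^2(M)$ with $\int_M\e^{2u_0}=1$. Then there is a classical solution $u$ on $(0,\infty)$ which lies in $L^\infty((0,T);H^2)\cap H^1((0,T);H^1)$ for every $T<\infty$ and satisfies $u(0)=u_0$. In particular, $\e^{2u(t)}\to\e^{2u_0}$ in $L^2$ as $t\downarrow0$.
\end{theorem}

\begin{theorem}[\cite{GZ17,DL17,TY24a,TY24b,PT23}]\label{measure}
Let $\mu_0$ be a Borel probability measure on $M$. If $\mu_0$ has no atoms, there is a classical solution $u$ on $(0,\infty)$ with $\e^{2u(t)}\mu_{\bar g}\rightharpoonup\mu_0$ as $t\downarrow0$, and every classical solution on an interval $(0,T)$ with this limit is a restriction of $u$. If $\mu_0$ has an atom, no classical solution on an interval $(0,T)$ has this limit.
\end{theorem}

We call $u$ the \emph{reference solution} for $\mu_0$. Theorem~\ref{measure} is \cite[Theorem~1.1]{TY24b} together with \cite[Theorem~1.7]{PT23}. These are stated for the unnormalised flow $\hat g$, which is related to ours by $\hat g(\tau)=\e^{-\kappa t}g(t)$ with $\tau=\int_0^t\e^{-\kappa t'}dt'$.

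For a classical solution, integration by parts gives the three identities
\begin{align}
\frac12\frac d{dt}\|\e^{2u}-1\|_{-1}^2&=-2\int_M(\e^{2u}-1)u+\kappa\|\e^{2u}-1\|_{-1}^2,\label{id1}\\
\frac d{dt}\int_M\e^{2u}u&=-2\int_M|\nabla u|^2+\kappa\int_M(\e^{2u}-1)u,\label{id2}\\
\frac d{dt}E(u)&=-\int_M\e^{2u}|\partial_tu|^2,\label{id3}
\end{align}
where $E(u):=\frac12\int_M(|\nabla u|^2+\kappa u)$ is the Liouville energy.

\begin{lemma}\label{apriori}
Let $u$ be a classical solution on $[0,T]$ with $\|\e^{2u(0)}\|_{L^p}\le A$, where $p>1$. Then there is $C=C(M,\bar g,p,A,T)$ such that for $0<t\le T$
\[
\|u(t)\|_{H^1}^2+\int_t^T\!\!\int_M\e^{2u}|\partial_tu|^2\le C\min\big\{t^{-1},\,1+\|u(0)\|_{H^1}^2\big\}.
\]
\end{lemma}

\begin{proof}
Since $(\e^{2u}-1)u\ge0$, \eqref{id1} gives $\|\e^{2u}-1\|_{-1}\le C$. By Jensen's inequality $\int_Mu\le0\le\int_M\e^{2u}u$. Therefore
\begin{equation}\label{mean}
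0\le-\int_Mu\le\int_M(\e^{2u}-1)u\le C\|\nabla u\|_{L^2}.
\end{equation}
The right hand side of \eqref{id2} is thus at most $C-\|\nabla u\|_{L^2}^2$, and integration yields $\int_0^T\|\nabla u\|_{L^2}^2dt\le C$. By \eqref{mean} and Poincar\'e's inequality,
\[
C^{-1}\|u\|_{H^1}^2-C\le E(u)\le\|\nabla u\|_{L^2}^2+C.
\]
As $E$ is non-increasing, $E(u(t))\le E(u(0))$ and $tE(u(t))\le\int_0^tE(u)\le C$. Now integrate \eqref{id3} over $[t,T]$.
\end{proof}

\section{Weak Solutions and Their Uniqueness Classes}
Fix $0<T<\infty$. For a space $X$ of functions on $M$ and $0<\gamma\le\infty$ we write
\[
L^\gamma_tX_x:=L^\gamma_{\mathrm{loc}}((0,T);X),\qquad C^k_tX_x:=C^k((0,T);X).
\]
So these conditions impose no bound as $t\downarrow0$. The spaces $W^{s,r}$ are the Sobolev--Slobodeckij spaces, $H^s=W^{s,2}$, and $p'$ is the exponent conjugate to $p$.

\begin{definition}\label{weak}
Let $\mu_0$ be a Borel probability measure on $M$. A function $v$ is a \emph{weak solution with initial measure $\mu_0$} if $v,\e^{2v}\in L^1_tL^1_x$, if
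\[
\int_0^T\!\!\int_M\big(\e^{2v}\partial_t\varphi+2v\Delta\varphi+\kappa(\e^{2v}-1)\varphi\big)=0\qquad\text{for all }\varphi\in C^\infty_c((0,T)\times M),
\]
and if $\e^{2v(t)}\mu_{\bar g}\rightharpoonup\mu_0$ as $t\downarrow0$ outside a null set of times.
\end{definition}

Our main results are the following two theorems.

\begin{theorem}\label{Uniq}
Let $v$ be a weak solution with initial measure $\mu_0$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $v\in L^1_tH^1_x$;
\item[(b)] $\partial_t\e^{2v}\in L^1_tL^1_x$;
\item[(c)] for some $p\in[1,\infty]$ the function $\|\e^{2v(t)}\|_{L^p}(1+\|v(t)\|_{L^{p'}})$ is locally integrable on $(0,T)$.
\end{enumerate}
Then $\mu_0$ has no atoms, and $v$ agrees almost everywhere with the reference solution for $\mu_0$.
\end{theorem}

\begin{theorem}\label{Nonuniq}
Let $u$ be the reference solution for a nonatomic probability measure $\mu_0$. Let $0<t_0<t_1<T$, and let $\hat u$ be any classical solution on $[t_1,T)$. Then for each of the following three properties there is a weak solution $v$ which has that property and satisfies
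\[
v=u\ \text{ on }(0,t_0]\times M,\qquad v=\hat u\ \text{ on }[t_1,T)\times M.
\]
\begin{enumerate}
\item[(i)] $v\in C^\infty_tW^{s,r}_x$ for all $s\ge0$ and $1\le r<\infty$ with $sr<2$, and $\e^{2v}\in C^0_tL^1_x$.
\item[(ii)] $v\in L^\gamma_tC^k_x$ for all $\gamma<1$ and $k\in\N$, and $\e^{2v}\in L^p_tL^\infty_x$ for all $p<\infty$.
\item[(iii)] $\e^{2v}\in L^p_tL^p_x$ and $v\in L^q_tL^q_x$, where $p,q\ge1$ are given exponents with $\frac1p+\frac1q>1$.
\end{enumerate}
\end{theorem}

In case (ii) the metric is smooth at almost every time. We call a set of functions a \emph{uniqueness class for $\mu_0$} if the reference solution is the only weak solution in it with initial measure $\mu_0$.

\begin{corollary}\label{sharp}
Let $\mu_0$ be any nonatomic probability measure. Let $0<\gamma\le\infty$, $s\ge0$, $1\le r<\infty$ and $1\le p,q\le\infty$. Each class on the left is a uniqueness class for $\mu_0$ if and only if the condition on the right holds:
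\[
\begin{array}{lll}
(1)&L^\gamma_tH^s_x&\gamma\ge1\text{ and }s\ge1;\\[2pt]
(2)&L^\gamma_tW^{1,r}_x&\gamma\ge1\text{ and }r\ge2;\\[2pt]
(3)&L^\infty_tW^{s,r}_x&sr\ge2;\\[2pt]
(4)&\{v\in L^q_tL^q_x:\ \e^{2v}\in L^p_tL^p_x\}\qquad&\frac1p+\frac1q\le1.
\end{array}
\]
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{Nonuniq}. They are sufficient in (1) and (2) by Theorem~\ref{Uniq}(a), and in (4) by Theorem~\ref{Uniq}(c) and H\"older's inequality. In (3) we have $W^{s,r}\subset W^{2/r,r}$. For $r\le2$ this space embeds into $H^1$. For $r>2$, Lemma~\ref{known}(2) gives $\e^{2|v|}\in L^\infty_tL^2_x$, so that (c) holds with $p=2$.
\end{proof}

Borer \cite{Bor16} calls $v$ an \emph{admissible weak solution} with initial data $u_0$ if $v\in L^\infty((0,T);H^1)$, if $v$ has a weak time derivative with $\e^v\partial_tv\in L^2((0,T)\times M)$, if $v(0)=u_0$, and if $\e^{2v}\partial_tv=\Delta v+\bar K(\e^{2v}-1)$ in the sense of distributions. The first of these conditions implies (a), and the second implies (b). So either of her two bounds suffices for uniqueness by itself. The next result answers her question.

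\begin{corollary}\label{H1}
Let $u_0\in H^1(M)$ with $\int_M\e^{2u_0}=1$. Then there is exactly one admissible weak solution with initial data $u_0$, namely the reference solution $u$ for $\e^{2u_0}\mu_{\bar g}$. It belongs to $C^0([0,T];H^1)$ and satisfies
\[
E(u(t))+\int_0^t\!\!\int_M\e^{2u}|\partial_tu|^2=E(u_0)\qquad\text{for }0\le t\le T.
\]
\end{corollary}

\begin{remark}
We do not decide finer borderline cases, such as $\nabla v\in L^\infty_tL^{2,\infty}_x$, or condition (b) with a Radon measure in place of an integrable function.
\end{remark}

All weak solutions, including those of Theorem~\ref{Nonuniq}, preserve the volume.

\begin{lemma}\label{volume}
Let $v$ be a weak solution, and let $\mathcal T\subset(0,T)$ be the set of Lebesgue points of $t\mapsto\e^{2v(t)}\in L^1(M)$. Then for $t_*,t\in\mathcal T$ we have $\int_M\e^{2v(t)}=1$ and, as distributions on $M$,
\begin{equation}\label{slices}
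\e^{-\kappa t}(\e^{2v(t)}-1)-\e^{-\kappa t_*}(\e^{2v(t_*)}-1)=2\Delta\int_{t_*}^t\e^{-\kappa\tau}v(\tau)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The equation says that $\partial_t(\e^{-\kappa t}(\e^{2v}-1))=2\Delta(\e^{-\kappa t}v)$. Test it with the product of a smooth function on $M$ and a mollification of the characteristic function of $[t_*,t]$. In the limit this gives \eqref{slices}. Consequently $\e^{-\kappa t}\int_M(\e^{2v(t)}-1)$ is constant on $\mathcal T$, and the constant is zero because $\mu_0(M)=1$.
\end{proof}

\section{Proof of Theorem \ref{Uniq}}
We first compare $v$ with classical solutions that start at a positive time.

\begin{proposition}\label{stability}
Let $v$ be as in Theorem~\ref{Uniq}. There are $p_0\in(1,2]$ and a set $\mathcal T'\subset\mathcal T$ of full measure with the following properties. For $t\in\mathcal T'$ we have $\e^{2v(t)}\in L^{p_0}$. For $t_*<t$ in $\mathcal T'$ and every classical solution $u$ on $[t_*,t]$ we have
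\[
\|\e^{2v(t)}-\e^{2u(t)}\|\le\e^{\kappa(t-t_*)}\|\e^{2v(t_*)}-\e^{2u(t_*)}\|,
\]
where the norm is $\|\cdot\|_{-1}$ in cases (a) and (c), and $\|\cdot\|_{L^1}$ in case (b).
\end{proposition}

\begin{proof}
In case (a), Lemma~\ref{known}(1) gives $\e^{2v(t)}\in L^2$ for almost every $t$. In case (b) the equation shows that $\Delta v(t)\in L^1$ for almost every $t$, and Lemma~\ref{known}(3) gives the same conclusion. In case (c) we take $p_0=\min\{p,2\}$ if $p>1$, while for $p=1$ the function $v(t)$ is bounded for almost every $t$. This defines $p_0$ and $\mathcal T'$.

Put $y:=\e^{-\kappa\tau}(\e^{2v}-\e^{2u})$ and $h:=2\e^{-\kappa\tau}(v-u)$, where $\tau$ is the time variable. By Lemma~\ref{volume},
\begin{equation}\label{yh}
y(\tau)=y(t_*)+\Delta\int_{t_*}^\tau h,\qquad\int_My(\tau)=0,\qquad\sgn y=\sgn h.
\end{equation}
In case (b) we have $y\in W^{1,1}((t_*,t);L^1)$, and Lemma~\ref{known}(3) gives
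\[
\frac d{d\tau}\int_M|y|=\int_M\sgn(h)\Delta h\le0.
\]

In the other two cases we apply the heat semigroup to \eqref{yh} and obtain for $\eps>0$
\begin{equation}\label{moll}
\|\e^{\eps\Delta}y(t)\|_{-1}^2-\|\e^{\eps\Delta}y(t_*)\|_{-1}^2=-2\int_{t_*}^t\Big(\int_My\,\e^{2\eps\Delta}h\Big)d\tau.
\end{equation}
For almost every $\tau$ the functions $y(\tau)$ and $h(\tau)$ lie in conjugate Lebesgue spaces. The semigroup is symmetric, and it is strongly continuous on at least one of these two spaces. Hence the inner integral tends to $\int_Myh\ge0$ as $\eps\downarrow0$.

In case (c) the inner integral is bounded in absolute value by $\|y\|_{L^p}\|h\|_{L^{p'}}$. This is integrable in time by assumption, since $\|\e^{2v}\|_{L^p}\ge1$. In case (a) it is bounded by $\|y\|_{-1}\|\nabla h\|_{L^2}$. This is integrable as well, because \eqref{yh} gives $\|y(\tau)\|_{-1}\le\|y(t_*)\|_{-1}+\int_{t_*}^t\|\nabla h\|_{L^2}$. Dominated convergence in \eqref{moll} now yields $\|y(t)\|_{-1}\le\|y(t_*)\|_{-1}$.
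\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniq}]
Fix $t_*\in\mathcal T'$. Choose smooth, positive functions of integral one that converge to $\e^{2v(t_*)}$ in $L^{p_0}$. Let $u_j$ be the classical solutions on $[t_*,\infty)$ for which $\e^{2u_j(t_*)}$ are these functions. By Proposition~\ref{stability}, $\e^{2u_j(t)}\to\e^{2v(t)}$ as distributions for all $t>t_*$ in $\mathcal T'$. By Lemma~\ref{apriori} and Fatou's lemma, almost every such $t$ satisfies
\[
\liminf_{j\to\infty}\Big(\|u_j(t)\|_{H^1}^2+\int_M\e^{2u_j(t)}|\partial_tu_j(t)|^2\Big)<\infty.
\]
Fix such a time, and a subsequence along which this quantity is bounded. By Lemma~\ref{known}(1), $\e^{u_j(t)}$ is bounded in $L^6$. So at time $t$
\[
\Delta u_j=\e^{u_j}\cdot\e^{u_j}\partial_tu_j-\bar K(\e^{2u_j}-1)
\]
is bounded in $L^{3/2}$, and $u_j(t)$ is bounded in $W^{2,3/2}\subset L^\infty$. The same formula then bounds $u_j(t)$ in $H^2$. A further subsequence converges uniformly to a function in $H^2$, which has to be $v(t)$. Since $t_*$ can be arbitrarily small, $v(t)\in H^2$ for almost every $t\in(0,T)$.

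Now take any $t_*\in\mathcal T'$ with $v(t_*)\in H^2$, and let $u$ be the solution from Theorem~\ref{Struwe} with initial value $v(t_*)$. Apply Proposition~\ref{stability} to $u(\cdot-t_*+\eps)$ and let $\eps\downarrow0$. This gives $v(t)=u(t-t_*)$ for all $t>t_*$ in $\mathcal T'$. Letting $t_*\downarrow0$, we see that $v$ agrees almost everywhere with a classical solution on $(0,T)$. Its volume measures depend continuously on $t$, so they converge to $\mu_0$ without an exceptional set of times. Theorem~\ref{measure} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{H1}]
On a bounded subset of $H^1$, Lemma~\ref{known}(1) and H\"older's inequality give
\begin{equation}\label{explip}
\|\e^{2f_1}-\e^{2f_2}\|_{L^1}\le C\|f_1-f_2\|_{L^{3/2}},\qquad\|\e^{-f_1}\|_{L^6}\le C.
\end{equation}
If $v$ is admissible, then $\partial_tv=\e^{-v}\cdot\e^v\partial_tv\in L^2((0,T);L^{3/2})$. So $\e^{2v(t)}\to\e^{2u_0}$ in $L^1$ by \eqref{explip}. By the chain rule $v$ is a weak solution, and Theorem~\ref{Uniq} gives $v=u$.

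It remains to show that $u$ has the stated properties. Let $u_j$ be classical solutions on $[0,T]$ with $u_j(0)\to u_0$ in $H^1$. By Lemma~\ref{apriori} and \eqref{explip}, $u_j$ is bounded in $L^\infty((0,T);H^1)$ and $\partial_tu_j$ is bounded in $L^2((0,T);L^{3/2})$. A subsequence therefore converges in $C^0([0,T];L^{3/2})$. By \eqref{explip} the limit is a weak solution. It satisfies (a), so it equals $u$. It follows that $u(t)\rightharpoonup u_0$ in $H^1$ as $t\downarrow0$, and that $E(u(t))\le E(u_0)$. Hence $u(t)\to u_0$ strongly in $H^1$. Integrating \eqref{id3} over $[\eps,t]$ and letting $\eps\downarrow0$, we obtain the energy identity, and with it admissibility.
\end{proof}

\section{Proof of Theorem \ref{Nonuniq}}\label{proofN}
In the variables $\rho=\e^{2v}$ and $w=2v$ the flow consists of the linear equation
\begin{equation}\label{lin}
\partial_t\rho=\Delta w+\kappa(\rho-1)
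\end{equation}
and the constraint $\rho=\e^w$. We relax the constraint to an inequality on $\Omega:=(t_0,t_1)\times M$.

\begin{definition}
A \emph{subsolution} is a smooth solution $Z=(\rho,w)$ of \eqref{lin} on $(0,T)\times M$ which equals $(\e^{2u},2u)$ for $t\le t_0$, equals $(\e^{2\hat u},2\hat u)$ for $t\ge t_1$, and satisfies $\rho>\e^w$ in $\Omega$.
\end{definition}

\begin{proposition}\label{start}
There exists a subsolution.
\end{proposition}

\begin{proof}
Join $u|_{(0,t_0]}$ and $\hat u$ by a smooth function on $(0,T)\times M$, and normalise the volume by adding a function of $t$. We obtain a smooth $\rho>0$ with $\int_M\rho(t)=1$ which has the prescribed values outside $\Omega$. The function
\[
\omega:=\Delta^{-1}\big(\partial_t\rho-\Delta\log\rho-\kappa(\rho-1)\big)
\]
is smooth and vanishes outside $\Omega$. So it vanishes to infinite order at $t_0$ and $t_1$.

Let $(\psi_j)$ be a dyadic partition of unity on $(t_0,t_1)$. Thus $|\psi_j^{(n)}|\le C_n2^{jn}$, and on $\supp\psi_j$ the distance to $\{t_0,t_1\}$ is comparable to $2^{-j}$. The numbers $b_j:=2^{-j^2}+\sup_{\supp\psi_j\times M}|\omega|$ decay faster than every power of $2^{-j}$. Hence $\beta:=\sum_jb_j\psi_j$, extended by zero, is smooth, and $\beta>\omega$ in $\Omega$. Put $w:=\log\rho+\omega-\beta$.
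\end{proof}

The three parts of the theorem use three different measures for the defect of a subsolution:
\[
D_1(Z):=\sup_t\int_M(\rho-\e^w),\qquad D_2(Z):=\int_\Omega(\log\rho-w),\qquad D_3(Z):=\int_\Omega\Psi(Z).
\]
Here, for the exponents $p,q$ of part (iii), which are necessarily finite,
\[
G(\rho,w):=1+\rho^p+|w|^q,\qquad\Psi(\rho,w):=\min\{1,\log\rho-w\}\,G(\rho,w).
\]
The function $\Psi$ is continuous on the closed set $\{\rho\ge\e^w\}$ and vanishes exactly where $\rho=\e^w$.

The following three lemmas are proved in Section~\ref{pert}. In each of them $Z=(\rho,w)$ is an arbitrary subsolution, $\eps>0$ is arbitrary, and $c_0:=10^{-5}$.

\begin{lemma}\label{LA}
Let $k\in\N$ and $1<s<2$. There is a subsolution $\tilde Z=(\tilde\rho,\tilde w)$ with $D_1(\tilde Z)\le(1-c_0)D_1(Z)$ and
\[
\sup_t\|\tilde\rho-\rho\|_{L^1(M)}\le2D_1(Z),\qquad\max_{0\le n\le k}\sup_t\|\partial_t^n(\tilde w-w)\|_{W^{s,1}(M)}<\eps.
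\]
\end{lemma}

\begin{lemma}\label{LB}
Let $k\in\N$ and $0<\gamma<1$. There is a subsolution $\tilde Z=(\tilde\rho,\tilde w)$ with $D_2(\tilde Z)\le(1-c_0)D_2(Z)$, $\|\tilde w-w\|_{L^1(\Omega)}\le2D_2(Z)$ and
\begin{equation}\label{LBsmall}
\|\tilde\rho-\rho\|_{L^k((t_0,t_1);L^\infty)}+\int_{t_0}^{t_1}\|\log\tilde\rho-\log\rho\|_{C^k(M)}^\gamma dt<\eps.
\end{equation}
\end{lemma}

\begin{lemma}\label{LC}
There is a subsolution $\tilde Z=(\tilde\rho,\tilde w)$ with $D_3(\tilde Z)<\eps$ and
\[
\int_\Omega\big(|\tilde\rho-\rho|^p+|\tilde w-w|^q\big)\le C_0D_3(Z)+\eps,
\]
where $C_0$ depends only on $p$ and $q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Nonuniq}]
Let $Z_0$ be given by Proposition~\ref{start}. In each case we obtain $Z_n=(\rho_n,w_n)$ from $Z_{n-1}$ by one of the lemmas with $\eps=2^{-n}$. We show that $Z_n$ converges in $L^1(\Omega)$ to a pair $(\rho,w)$ with $\rho=\e^w$. The values outside $\Omega$ never change, and \eqref{lin} passes to the limit in the sense of distributions on $(0,T)\times M$. So $v:=w/2$ is a weak solution with the prescribed values outside $\Omega$.

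(i) Use Lemma~\ref{LA} with $k=n$ and $s=2-\frac1{n+1}$. Then $D_1(Z_n)$ decays geometrically. Hence $\rho_n$ and $\e^{w_n}$ converge in $C^0_tL^1_x$ to the same limit $\rho$. Moreover $w_n\to w$ in $C^k_tW^{s',1}_x$ for all $k$ and all $s'<2$. Therefore $\rho(t)=\e^{w(t)}$ for every $t$. If $sr<2$, we can choose $s'$ with $s+2-\frac2r<s'<2$, and then $W^{s',1}\subset W^{s,r}$.

(ii) Use Lemma~\ref{LB} with $k=n$ and $\gamma=1-\frac1{n+1}$. Now $D_2(Z_n)$ decays geometrically, so $w_n$ and $\log\rho_n$ converge in $L^1(\Omega)$ to the same limit $w$. Also $\rho_n\to\rho$ in $L^p_tL^\infty_x$ for all $p<\infty$, and thus $\rho=\e^w$. For fixed $\gamma<1$ and $k$, H\"older's inequality gives
\[
\int_{t_0}^{t_1}\|\log\rho_n-\log\rho_{n-1}\|_{C^k}^\gamma dt\le C2^{-n\gamma}
\]
for all large $n$. Summation shows that $w\in L^\gamma_tC^k_x$.

(iii) Use Lemma~\ref{LC}. Then $Z_n$ converges in $L^p(\Omega)\times L^q(\Omega)$. The limit satisfies $\rho\ge\e^w$, and $\int_\Omega\Psi(\rho,w)=0$ by Fatou's lemma. So $\rho=\e^w$ almost everywhere.
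\end{proof}

\section{Construction of the Perturbations}\label{pert}
Every perturbation has the form
\[
L\phi:=(\Delta\phi,\ \partial_t\phi-\kappa\phi),\qquad\phi\in C_c^\infty(\Omega).
\]
Adding $L\phi$ preserves \eqref{lin} and the values outside $\Omega$. So the result is a subsolution as soon as the strict inequality is preserved. Rapid oscillation of $\phi$ in space changes $\rho$ and hardly affects $w$. Rapid oscillation in time does the opposite.

\subsection{Cells and Bumps}
For small $\delta>0$ choose a maximal $2\delta$-separated set of points $x_i\in M$ and a Borel partition of $M$ into cells $Q_i$ with $B(x_i,\delta)\subset Q_i\subset B(x_i,2\delta)$. There are at most $C\delta^{-2}$ cells. In $B(x_i,\delta)$ choose two disjoint balls $B(x_{ij},\delta/2)$, $j=0,1$.

Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For a radius $\ell$ with $\e^{-1/\delta}\le\ell\le\delta/10$ define
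\[
\zeta_{ij}(x):=\eta\Big(\frac{d(x,x_{ij})}{\ell}\Big),\qquad\Theta_{ij}(x):=A_{ij}\,\eta\Big(\frac{d(x,x_{ij})}{2\ell}\Big),
\]
where $A_{ij}$ is chosen so that $\int_M\Theta_{ij}=1$. Both functions are supported in $B(x_{ij},\delta/2)$. The number $A_{ij}$ is comparable to $\ell^{-2}$, and for small $\delta$
\begin{equation}\label{bump}
\Theta_{ij}=A_{ij}\ \text{ on }\supp\zeta_{ij},\qquad\int_{B(x_{ij},\ell)}\Theta_{ij}\ge\frac1{17}.
\end{equation}

Since the Green function is only logarithmically singular, mass can be moved into exponentially small balls with little effect on its potential.

\begin{lemma}\label{cell}
If $\int_{Q_i}F=0$ for all $i$ and $|F|\le B\big(1+\delta^2\sum_{i,j}\Theta_{ij}\big)$ for a number $B$, then $\|\Delta^{-1}F\|_{L^\infty}\le CB\delta$, where $C=C(M,\bar g)$.
\end{lemma}

\begin{proof}
Write $\Delta^{-1}F(x)=\sum_i\int_{Q_i}\Gamma(x,\cdot)F$. The Green function satisfies $|\Gamma(x,y)|\le C(1+|\log d(x,y)|)$ and $|\nabla_y\Gamma(x,y)|\le C/d(x,y)$. The number of cells with $d(x,x_i)\le8\delta$ is bounded, and each of them contributes at most $CB\delta^2\log(1/\ell)\le CB\delta$. On any other cell we may subtract the constant $\Gamma(x,x_i)$, so it contributes at most $CB\delta^3/d(x,x_i)$. Summed over these cells, $\delta^2/d(x,x_i)$ is at most $C\int_Md(x,\cdot)^{-1}\le C$.
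\end{proof}

\subsection{Concentration in Space}
We move half of the excess volume $\rho-\e^w$ into tall, thin spikes. Then we let $w$ oscillate in time on the spikes, in such a way that at each moment $\e^w$ accounts for a fixed fraction of their volume.

\begin{proof}[Proof of Lemma \ref{LA}]
Put $\sigma:=\rho-\e^w$. Choose a compact interval $I\subset(t_0,t_1)$ such that $\int_M\sigma(t)\le\frac12D_1(Z)$ for $t\notin I$. Choose $\chi_1,\chi_2\in C_c^\infty((t_0,t_1);[0,1])$ with $\chi_2=1$ on $I$ and $\chi_1=1$ near $\supp\chi_2$. Constants may depend on $Z$ and on these choices, but not on $\delta$. In particular, $\sigma\ge c>0$ on $\supp\chi_1\times M$. We take $\delta$ small and $\ell:=\e^{-1/\delta}$.

\emph{Step 1: the perturbation.} Define
\[
m_i(t):=\frac14\chi_1(t)\int_{Q_i}\sigma(t),\qquad S:=\sum_{i,j}m_i\Theta_{ij},\qquad\phi_1:=\Delta^{-1}\Big(S-\frac12\chi_1\sigma\Big).
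\]
The function $S-\frac12\chi_1\sigma$ has integral zero over every cell, and $|\partial_t^nm_i|\le C_n\delta^2$. With Lemma~\ref{cell} we obtain for all $n\ge0$
\begin{equation}\label{phi1}
\|\partial_t^n\phi_1\|_{L^\infty(M)}\le C_n\delta,\qquad\|\Delta\partial_t^n\phi_1\|_{L^1(M)}\le C_n.
\end{equation}
Near $\supp\chi_2$ we have $m_i\ge c\delta^2$, so $m_iA_{ij}$ is comparable to $\delta^2\e^{2/\delta}$ there. For small $\delta$ the functions
\[
b_{ij}(t):=\chi_2(t)\Big(\log\frac{m_i(t)A_{ij}}2-w(t,x_{ij})\Big)
\]
are therefore smooth and non-negative, with $|\partial_t^nb_{ij}|\le C_n/\delta$ for all $n\ge0$.

Fix a smooth, $1$-periodic function $H_0$ with $H_0'\le1$ everywhere and $H_0'=1$ on $[0,\frac12]$. Let $H_1:=H_0(\cdot-\frac12)$. At every point at least one of $H_0'$, $H_1'$ equals $1$. Set
\[
\phi_2:=\delta^4\sum_{i,j}H_j(\delta^{-4}t)\,b_{ij}(t)\,\zeta_{ij}(x),\qquad\tilde Z:=Z+L(\phi_1+\phi_2).
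\]
On $\supp\chi_2\times\supp\zeta_{ij}$ we have $|\Delta\phi_2|\le C\delta^3\ell^{-2}$ and $S=m_iA_{ij}\ge c\delta^2\ell^{-2}$. Hence $|\Delta\phi_2|\le C\delta S$ everywhere, and
\begin{align}
\tilde\rho&=\e^w+\big(1-\tfrac12\chi_1\big)\sigma+(1+O(\delta))S,\label{rhoA}\\
\tilde w&=w+\sum_{i,j}H_j'(\delta^{-4}t)\,b_{ij}\zeta_{ij}+O(\delta).\label{wA}
\end{align}

\emph{Step 2: the strict inequality.} Nothing changes for $t\notin\supp\chi_1$, so let $t\in\supp\chi_1$. At a point where all $b_{ij}\zeta_{ij}$ vanish,
\[
\e^{\tilde w}=\e^w+O(\delta)<\e^w+\tfrac12\sigma\le\tilde\rho.
\]
At any other point exactly one $b_{ij}\zeta_{ij}$ is non-zero. There $w=w(t,x_{ij})+O(\delta)$ and $H_j'b_{ij}\zeta_{ij}\le b_{ij}$, so that
\[
\e^{\tilde w}\le\big(\tfrac12+O(\delta)\big)m_iA_{ij}=\big(\tfrac12+O(\delta)\big)S<\tilde\rho.
\]
Thus $\tilde Z$ is a subsolution for small $\delta$.

\emph{Step 3: the defect.} The supports of the $\zeta_{ij}$ have total area $O(\delta^{-2}\ell^2)=O(\delta)$, and outside them $\e^{\tilde w}=\e^w+O(\delta)$. Since $\int_M\tilde\rho=\int_M\rho$, it follows that
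\[
\int_M(\tilde\rho-\e^{\tilde w})\le\int_M\sigma-\sum_{i,j}\int_{B(x_{ij},\ell)}\e^{\tilde w}+C\delta.
\]
For $t\notin I$ this is at most $\frac12D_1(Z)+C\delta$. For $t\in I$ choose $j$ with $H_j'(\delta^{-4}t)=1$. Then \eqref{wA} gives $\e^{\tilde w}=(\frac12+O(\delta))m_i\Theta_{ij}$ on $B(x_{ij},\ell)$ for every $i$. By \eqref{bump} the sum is at least $\frac1{35}\sum_im_i=\frac1{140}\int_M\sigma$. Altogether $D_1(\tilde Z)\le\frac{139}{140}D_1(Z)+C\delta$, which is at most $(1-c_0)D_1(Z)$ for small $\delta$.

\emph{Step 4: the size of the perturbation.} By \eqref{rhoA}, $\|\tilde\rho-\rho\|_{L^1(M)}\le(1+C\delta)\int_M\sigma\le2D_1(Z)$. Moreover,
\[
\|\partial_t^n\phi_2\|_{L^1(M)}\le C_n\delta^{1-4n}\ell^2,\qquad\|\Delta\partial_t^n\phi_2\|_{L^1(M)}\le C_n\delta^{1-4n}.
\]
We apply Lemma~\ref{interp} with $\theta=\delta$ to \eqref{phi1}, and with $\theta=\ell^2$ to these two bounds. This gives
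\[
\|\partial_t^n\phi_1\|_{W^{s,1}}\le C_n\delta^{1-s/2},\qquad\|\partial_t^n\phi_2\|_{W^{s,1}}\le C_n\delta^{1-4n}\e^{-(2-s)/\delta}.
\]
Both right hand sides tend to zero as $\delta\downarrow0$. Taking $n\le k+1$ proves the last claim.
\end{proof}

\subsection{Concentration in Time}
Now we exchange the roles of space and time. We first make $w$ very negative on short time intervals. On these intervals we then lower $\log\rho$ by a comparable amount on a fixed fraction of $M$.

\begin{proof}[Proof of Lemma \ref{LB}]
Put $f:=\log\rho-w$ and $D:=D_2(Z)$. Choose a compact interval $I\subset(t_0,t_1)$ with $\int_I\int_Mf>D/2$, and $\chi\in C_c^\infty((t_0,t_1);[0,1])$ with $\chi=1$ on $I$. Then $f\ge c>0$ on $\supp\chi\times M$.

\emph{Step 1: oscillation in time.} For $0<\tau<\frac14$ let $\theta_\tau\ge0$ be a smooth, $1$-periodic function of mean one which equals $\frac1{2\tau}$ on $[0,\tau]$. Its companion $H_\tau(t):=\int_0^t(1-\theta_\tau)$ is periodic, with $|H_\tau|\le1$. For large $\lambda$ define
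\[
\phi_1:=\frac1{2\lambda}\chi fH_\tau(\lambda t),\qquad(\rho_1,w_1):=Z+L\phi_1,\qquad f_1:=\log\rho_1-w_1.
\]
With constants independent of $\tau$ we have $\|\rho_1-\rho\|_{C^k(M)}\le C/\lambda$ and
\begin{align*}
w_1&=w+\tfrac12\chi f\,(1-\theta_\tau(\lambda t))+O(1/\lambda),\\
f_1&=\big(1-\tfrac12\chi\big)f+\tfrac12\chi f\,\theta_\tau(\lambda t)+O(1/\lambda).
\end{align*}
The error terms vanish for $t\notin\supp\chi$. Integration by parts gives $\int_\Omega\chi f\,(1-\theta_\tau(\lambda t))=O(1/\lambda)$.

Let $J$ be the union of the intervals $[\frac n\lambda,\frac{n+\tau}\lambda]$ over all integers $n$ with $[\frac n\lambda,\frac{n+1}\lambda]\subset I$. Let $J'$ be the union of their middle halves. Comparison with a Riemann sum shows that
\[
\frac2\tau\int_{J'}\int_Mf=\int_I\int_Mf+O(1/\lambda),
\]
again uniformly in $\tau$. So we can fix $\lambda$ so large that the following holds for every $\tau$. The pair $(\rho_1,w_1)$ is a subsolution, \eqref{LBsmall} holds for $\rho_1$ with $\eps/2$ in place of $\eps$, and
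\begin{equation}\label{step1}
\begin{gathered}
\int_\Omega f_1\le(1+c_0)D,\qquad\|w_1-w\|_{L^1(\Omega)}\le\frac32D,\\
\int_{J'}\int_Mf\ge\frac{\tau D}4,\qquad f_1\ge\frac f{4\tau}\ \text{ on }J\times M.
\end{gathered}
\end{equation}
From now on constants may depend on $\lambda$, but not on $\tau$. We have $|J|\le C\tau$. For $t\in J$ we have $\rho_1\ge c$, $\|\rho_1\|_{C^k(M)}\le C$ and $|\partial_t\rho_1|\le C/\tau$.

\emph{Step 2: oscillation in space.} Put $\Lambda:=\log(1/\tau)$, $\delta:=\Lambda^{-2}$ and $\ell:=\delta/10$. Choose a smooth function $\beta(t)$ with values in $[0,1]$ and support in the interior of $J$, such that $\beta=1$ on $J'$ and $|\beta'|\le C/\tau$. The function $a:=(1+\frac1{8\tau})^\beta-1$ satisfies
\[
0\le a\le\frac1{8\tau},\qquad a=\frac1{8\tau}\ \text{ on }J',\qquad|a'|\le\frac{C\Lambda}\tau(1+a).
\]
Define
\[
\zeta:=\sum_i\zeta_{i0},\qquad m_i(t):=\int_{Q_i}\rho_1(1-\e^{-af\zeta}),\qquad S:=\sum_im_i\Theta_{i1},\qquad\tilde\rho:=\rho_1\e^{-af\zeta}+S.
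\]
Then $0\le m_i\le C\delta^2$. The difference $\tilde\rho-\rho_1$ is bounded by $C$, is supported in $J\times M$, and has integral zero over every cell. With $\phi_2:=\Delta^{-1}(\tilde\rho-\rho_1)$ we put $\tilde Z=(\tilde\rho,\tilde w):=(\rho_1,w_1)+L\phi_2$.

On $J\times M$ we have $|\partial_tf|\le Cf$. Since $y\e^{-y}\le1$ for $y\ge0$,
\[
|\partial_t\e^{-af\zeta}|\le\frac{C\Lambda}\tau(1+a)f\zeta\,\e^{-af\zeta}\le\frac{C\Lambda}\tau.
\]
Hence $|m_i'|\le C\delta^2\Lambda/\tau$ and $|\partial_t(\tilde\rho-\rho_1)|\le C\Lambda/\tau$. Lemma~\ref{cell} gives
\begin{equation}\label{wB}
|\tilde w-w_1|\le\frac{C\delta\Lambda}\tau=\frac C{\tau\Lambda},\qquad\text{and so}\qquad\|\tilde w-w_1\|_{L^1(\Omega)}\le\frac C\Lambda.
\end{equation}

\emph{Step 3: conclusion.} Since $S$ and $\zeta$ have disjoint supports,
\begin{equation}\label{logB}
\log\tilde\rho-\log\rho_1=-af\zeta+\log(1+S/\rho_1).
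\end{equation}
By \eqref{step1}--\eqref{logB} we have, on $J\times M$ and for small $\tau$,
\[
\log\tilde\rho-\tilde w\ge\frac f{4\tau}-\frac f{8\tau}-\frac C{\tau\Lambda}>0.
\]
So $\tilde Z$ is a subsolution. The $C^k(M)$-norm of \eqref{logB} is at most $C\tau^{-1}\delta^{-k}$. Therefore
\[
\|\tilde\rho-\rho_1\|_{L^k((t_0,t_1);L^\infty)}+\int_{t_0}^{t_1}\|\log\tilde\rho-\log\rho_1\|_{C^k}^\gamma dt\le C\tau^{1/k}+C\tau^{1-\gamma}\Lambda^{2k}.
\]
This tends to zero as $\tau\downarrow0$, which proves \eqref{LBsmall}. The bound for $\tilde w-w$ follows from \eqref{step1} and \eqref{wB}.

Finally, the ratio of the areas of $B(x_{i0},\ell)$ and $B(x_i,2\delta)$ tends to $\frac1{400}$, and for $t\in I$ the function $f$ varies on each cell only by a factor $1+O(\delta)$. So $\int_Mf\zeta\ge\frac1{500}\int_Mf$ for $t\in I$ and small $\tau$. With \eqref{step1}--\eqref{logB} we obtain
\[
D_2(\tilde Z)\le(1+c_0)D-\frac1{8\tau}\cdot\frac1{500}\cdot\frac{\tau D}4+C\tau+\frac C\Lambda.
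\]
As $\frac1{16000}>2c_0$, this is at most $(1-c_0)D$ for small $\tau$.
\end{proof}

\subsection{Staircase Laminates}
\emph{Laminates} are the finitely supported probability measures on $\R^2$ generated by the following two rules. Every Dirac measure is a laminate. A convex combination of two laminates whose barycentres differ in only one coordinate is a laminate.

We write $\mathcal U:=\{(\rho,w)\in\R^2:\rho>\e^w\}$, which is open and convex, and $\Phi(\rho,w):=|\rho|^p+|w|^q$.

\begin{lemma}\label{stair}
Let $\frac1p+\frac1q>1$. There is $C_0=C_0(p,q)$ such that for every $P\in\mathcal U$ and $\eps>0$ there is a laminate $\nu$ with barycentre $P$ and support in $\mathcal U$ which satisfies
\[
\int\Psi\,d\nu<\eps,\qquad\int\Phi(\cdot-P)\,d\nu\le C_0\Psi(P).
\]
\end{lemma}

\begin{proof}
It suffices to find $\nu$ with support in $\overline{\mathcal U}$. Indeed, a homothety with centre $P$ and ratio slightly less than one then moves the support into $\mathcal U$ and preserves both inequalities.

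Write $P=P_0=(\rho_0,w_0)$, $f:=\log\rho_0-w_0$ and $g_k:=2^kG(P)$. For $k\ge1$ let
\[
P_k=(\rho_k,w_k):=\big(g_k^{1/p},-g_k^{1/q}\big).
\]
Then $(\rho_k)_{k\ge0}$ is increasing and $(w_k)_{k\ge0}$ is decreasing. We start with the Dirac measure at $P_0$. At stage $k\ge0$ we split the mass at $P_k$ between $(\rho_k,\log\rho_k)$ and $(\rho_k,w_{k+1})$. We then split the mass at the latter point between $(\e^{w_{k+1}},w_{k+1})$ and $P_{k+1}$. Both splittings preserve the barycentre. If $\pi_k$ is the mass that arrives at $P_k$, then $\pi_{k+1}=\alpha_k\beta_k\pi_k$, where
\[
\alpha_k=\frac{\log\rho_k-w_k}{\log\rho_k-w_{k+1}},\qquad\beta_k=\frac{\rho_k-\e^{w_{k+1}}}{\rho_{k+1}-\e^{w_{k+1}}}\le\frac{\rho_k}{\rho_{k+1}}.
\]
Since $w_0-w_1\ge2^{1/q}-1$, we have $\alpha_0\le C\min\{1,f\}$. For $k\ge1$,
\[
\alpha_k\le2^{-1/q}\big(1+g_k^{-1/q}\log g_k\big),\qquad\beta_k\le2^{-1/p}.
\]
As $g_k\ge2^k$, the product of the brackets is bounded by a constant depending only on $q$. Thus
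\begin{equation}\label{mass}
\pi_kg_k\le C\,\Psi(P)\,2^{k(1-\frac1p-\frac1q)}\qquad\text{for }k\ge1.
\end{equation}

We stop when $P_n$ is reached and call the resulting laminate $\nu$. All its other atoms lie on $\partial\mathcal U$. So $\int\Psi\,d\nu\le3\pi_ng_n$, which is less than $\eps$ for large $n$.

The points created at stage $k\ge1$ carry mass at most $\pi_k$, and $\Phi(\cdot-P)\le Cg_k$ at each of them. At stage $0$ the point $(\rho_0,\log\rho_0)$ contributes at most $f^q$ to the integral of $\Phi(\cdot-P)$. We have $f^q\le C\Psi(P)$, because $f^q\le f$ if $f\le1$, and $f\le(\log\rho_0)_++|w_0|$ in any case. The other points of stage $0$ contribute at most $C\alpha_0g_0\le C\Psi(P)$. Summing \eqref{mass} over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LC}]
Let $\eps'>0$. For $z\in\Omega$ let $\nu_z$ be the laminate from Lemma~\ref{stair} for $P=Z(z)$ and $\eps'$. Let $K_z\subset\mathcal U$ be a compact neighbourhood of $\conv\supp\nu_z$. By continuity $z$ has an open neighbourhood $O_z\subset\Omega$ such that for all $z'\in O_z$ and $Y\in K_z$ the point $Y':=Y+Z(z')-Z(z)$ lies in $\mathcal U$, and
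\[
\Psi(Y')\le\Psi(Y)+\eps',\qquad\Psi(Z(z))\le\Psi(Z(z'))+\eps'.
\]
Choose finitely many disjoint, non-empty open sets $O_i\subset O_{z_i}$ such that the integral of $\Psi(Z)$ over $\Omega\setminus\bigcup_iO_i$ is less than $\eps'$. By Lemma~\ref{realise} there are $\phi_i\in C_c^\infty(O_i)$ such that $Z(z_i)+L\phi_i$ takes its values in $K_{z_i}$ and
\[
\int_{O_i}\Psi(Z(z_i)+L\phi_i)\le\eps'|O_i|,\qquad\int_{O_i}\Phi(L\phi_i)\le\big(C_0\Psi(Z(z_i))+\eps'\big)|O_i|.
\]
Then $\tilde Z:=Z+\sum_iL\phi_i$ is a subsolution, and
\[
D_3(\tilde Z)\le(1+2|\Omega|)\eps',\qquad\int_\Omega\Phi(\tilde Z-Z)\le C_0D_3(Z)+(C_0+1)|\Omega|\eps'.
\]
The claim follows for small $\eps'$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Regularity Results}
The first lemma collects the known facts used above.

\begin{lemma}\label{known}
The following statements hold on a closed surface.
\begin{enumerate}
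\item[(1)] \textup{(Trudinger--Moser, see \cite{Mos71}.)} For $f\in H^1$ we have $\int_M\e^{|f|}\le C\exp(C\|f\|_{H^1}^2)$.
\item[(2)] \textup{(Peetre \cite{Pee66}.)} For $2<r<\infty$ there are $c,C>0$ such that $\int_M\exp(c|f|^{r/(r-1)})\le C$ whenever $\|f\|_{W^{2/r,r}}\le1$.
\item[(3)] \textup{(Brezis--Merle \cite{BM91}, Kato \cite{Kat72}.)} If $f,\Delta f\in L^1$, then $\e^{|f|}\in L^k$ for all $k<\infty$, and $\Delta|f|\ge\sgn(f)\Delta f$ in the sense of distributions. In particular, $\int_M\sgn(f)\Delta f\le0$.
\end{enumerate}
\end{lemma}

These statements are local. They follow from their Euclidean versions in isothermal coordinates.

\begin{lemma}\label{interp}
Let $1<s<2$. For all smooth $f$ and all $0<\theta\le1$,
\[
\|f\|_{W^{s,1}}\le C_s\big(\theta^{-s/2}\|f\|_{L^1}+\theta^{1-s/2}\|\Delta f\|_{L^1}\big).
\]
\end{lemma}

\begin{proof}
For $0<\tau\le1$ and $k=1,2$ the heat kernel bounds give $\|\e^{\tau\Delta}\|_{L^1\to W^{k,1}}\le C\tau^{-k/2}$. By interpolation, $\|\e^{\tau\Delta}\|_{L^1\to W^{s,1}}\le C\tau^{-s/2}$. Insert this into $f=\e^{\theta\Delta}f-\int_0^\theta\e^{\tau\Delta}\Delta f\,d\tau$.
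\end{proof}

\subsection{Realisation of Laminates}
The next lemma is the usual lamination construction, adapted to the operator $L$.

\begin{lemma}\label{realise}
Let $\nu$ be a laminate with barycentre $P$, and let $O\subset\Omega$ be open and non-empty. Then there are $\phi_n\in C_c^\infty(O)$ such that the distance from $P+L\phi_n$ to $\conv\supp\nu$ tends to zero uniformly, and the distribution of $P+L\phi_n$ with respect to the normalised measure on $O$ converges weakly to $\nu$.
\end{lemma}

\begin{proof}
We use induction over the construction of $\nu$. For a Dirac measure take $\phi_n=0$. Otherwise $\nu=\alpha\nu'+(1-\alpha)\nu''$ with $0<\alpha<1$, where the barycentres $P',P''$ differ by a multiple of a coordinate vector $\mathbf e$.

Let $\eps>0$ be small. Mollifying a step function, we find a smooth, $1$-periodic function $\theta$ of mean zero such that $P+\theta\mathbf e$ takes its values in the segment $[P',P'']$, and equals $P'$ and $P''$ on open intervals of lengths $\alpha-\eps$ and $1-\alpha-\eps$, respectively. Let $H$ be periodic with $H''=\theta$. Fix a Morse function $\xi$ on $M$. Choose $\chi\in C_c^\infty(O;[0,1])$ which equals $1$ on an open set of measure at least $(1-\eps)|O|$ and vanishes whenever $x$ is near a critical point of $\xi$. Put
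\[
\phi:=\begin{cases}\lambda^{-2}\chi\,|\nabla\xi|^{-2}H(\lambda\xi)&\text{if }\mathbf e=(1,0),\\ \lambda^{-1}\chi\,H'(\lambda t)&\text{if }\mathbf e=(0,1).\end{cases}
\]
Up to a uniform error $O(1/\lambda)$, $L\phi$ equals $\chi\theta(\lambda\xi)\mathbf e$ in the first case and $\chi\theta(\lambda t)\mathbf e$ in the second.

The distributions of $\xi$ and $t$ are absolutely continuous, so $\lambda\xi$ and $\lambda t$ become equidistributed modulo $1$ on every open set as $\lambda\to\infty$. For large $\lambda$ there are therefore disjoint open sets $O',O''\subset O$, of measures at least $(\alpha-3\eps)|O|$ and $(1-\alpha-3\eps)|O|$, on which $P+L\phi$ is $\eps$-close to $P'$ and $P''$, respectively. Everywhere it is $\eps$-close to $[P',P'']\subset\conv\supp\nu$. Now add to $\phi$ the functions given by the induction hypothesis for $(\nu',O')$ and $(\nu'',O'')$. Since $L$ is linear and local, a diagonal sequence with $\eps\downarrow0$ has the required properties.
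\end{proof}

\end{document}
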